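\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amscd}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{propI}{Proposition I}
\newtheorem*{propII}{Proposition II}
\newtheorem*{thma}{Theorem A}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\renewcommand{\O}{\mathcal O}
\newcommand{\q}{\mathfrak q}
\newcommand{\p}{\mathfrak p}
\newcommand{\cc}{\mathfrak c}
\begin{document}
\title[Prescribed fundamental groups]
{Construction of orders and Dedekind domains with prescribed fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
For a commutative ring $R$ with connected spectrum, write $\pi_1(R)$ for the
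\'etale fundamental group of $\Spec R$. If $R$ is the ring of integers $\O_F$ of
a number field $F$, this is the Galois group of the maximal extension of $F$
unramified at all finite primes. A basic question is which groups arise in this
way.

For the maximal pro-$p$ quotient of $\pi_1(\O_F)$, Ozaki \cite{Oza} proved that
every finite $p$-group occurs, and that every countably generated pro-$p$ group
occurs if $F$ may have infinite degree. Hajir, Maire and Ramakrishna \cite{HMR}
and Kim \cite{Kim} bounded the degree of $F$ in the first statement. These
results control one prime $p$ and say nothing about other unramified extensions.
For the whole group the question is much harder: realizing finite groups of
unbounded order would produce infinitely many number fields of class number one.

In this paper we solve the realization problem for the \emph{whole} fundamental
group, and for \emph{all} finite groups, in two classes of one-dimensional rings
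which contain the rings of integers. The first consists of the \emph{orders},
that is, the commutative rings whose additive group is free of finite rank.

\begin{thm}\label{thm1}
For every finite group $G$ there is a connected reduced order $R$ with
$\pi_1(R)\simeq G$. One can take
\[
R=\{(a,b_1,\dots,b_m)\in\O_F\times\Z^m\mid a\equiv b_i \bmod \q_i\ \ (1\le i\le m)\}
\]
for a number field $F$ and distinct degree one primes $\q_1,\dots,\q_m$ of $F$.
\end{thm}

For rings of infinite rank we obtain a complete description. A profinite group
is \emph{countably based} if it is the projective limit of a sequence of finite
groups.

\begin{thm}\label{thm2}
The fundamental groups of the countable connected rings which are integral and
flat over $\Z$ are exactly the countably based profinite groups.
\end{thm}

Explicit infinite groups already occur for orders. Call a profinite group
\emph{FAb} if each of its open subgroups has finite abelianization.

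\begin{thm}\label{thm3}
Let $H$ be a profinite group with no infinite closed FAb subgroup, for instance
a virtually free or a virtually solvable one. Then $H$ is the fundamental group
of a connected order if and only if it is the profinite completion of the
fundamental group of a finite connected graph of finite groups with cyclic edge
groups.
\end{thm}

Thus the profinite completion of $\mathrm{SL}_2(\Z)=\Z/4*_{\Z/2}\Z/6$ is the
fundamental group of an order, while $\Z_p$ and $\widehat\Z^2$ are not.

The second class consists of the Dedekind domains. Claborn \cite{Cla} showed that
every abelian group is the class group of such a ring. We prove the non-abelian
counterpart, and show that the two invariants are independent.

\begin{thm}\label{thm4}
For every profinite group $G$ and every abelian group $C$ there is a Dedekind
domain $R$ of characteristic zero with $\pi_1(R)\simeq G$ and $\Pic(R)\simeq C$.
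In particular, every profinite group is the fundamental group of a principal
ideal domain.
\end{thm}

Our method also settles the function field analogue of the original question, in
which the places above infinity are required to split.

\begin{thm}\label{thm5}
For every finite field $\F_q$ and every finite group $G$ there is a finite
separable extension $F/\F_q(t)$, with constant field $\F_q$, whose maximal
unramified extension split completely at the poles of $t$ has Galois group $G$.
\end{thm}

These results fall short of the question for $\O_F$ itself, which remains open,
and they do not imply Ozaki's theorems. The rings we construct for Theorems
\ref{thm1}--\ref{thm3} are not domains, and those for Theorem \ref{thm4} are not
algebraic over $\Z$.

The ingredients are classical. Ihara \cite{Iha} observed that an unramified
extension in which sufficiently many primes split is finite; this is what
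controls all coverings at once, including the non-solvable ones. Perret
\cite{Per} used split primes to realize finite abelian groups as class groups of
rings of $S$-integers. We turn splitting conditions into relations in the
fundamental group of an order by attaching simply connected components. For
Theorem \ref{thm4} we combine quotients by free actions, as in Serre \cite{Ser},
with the adjunction of solutions of $\sum a_ix_i=1$, as in Cohn \cite{Coh} and
Jouanolou \cite{Jou}.

\section{Plan of the construction}
From now on number fields have finite degree and lie in a fixed $\overline\Q$.
``Prime'' means finite prime, and ``unramified'' means unramified at all such
primes. For a global field $F$ and a finite set $T$ of its primes, let $F^T$ be
the maximal unramified extension of $F$ in which every prime of $T$ splits
completely.

A \emph{marked order} is a connected reduced order $R$ with a ring homomorphism
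$\rho:R\to\O_F$, for some number field $F$, such that $\pi_1(R)$ is finite and
the induced map $\pi_1(\O_F)\to\pi_1(R)$ is surjective. The base point is given
by $\O_F\subseteq\overline\Q$. By Minkowski's theorem $\pi_1(\Z)=1$, so $\Z$ with
its identity map is a marked order.

We shall prove the following two propositions. The first is essentially a
consequence of Ihara's work.

\begin{propI}
Let $L/F$ be a finite unramified Galois extension of global fields. In the
function field case, assume that some place of $F$ of degree one splits
completely in $L$. Then $L=F^T$ for a finite non-empty set $T$. In the number
field case $T$ can be chosen to consist of primes of degree one.
\end{propI}

\begin{propII}
Let $\rho:R\to\O_F$ be a marked order and $\psi:G'\to\pi_1(R)$ a surjection of
finite groups. Then there are a marked order $\rho':R'\to\O_{F'}$ with
$F\subseteq F'$, an injection $j:R\to R'$ with $\rho'\circ j=\rho$, and an
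isomorphism $\theta$ making the following diagram commute:
\[
\begin{CD}
G' @>\psi>> \pi_1(R)\\
@V{\theta}VV @|\\
\pi_1(R') @>{(\Spec j)_*}>> \pi_1(R).
\end{CD}
\]
If $R=\Z$, then $R'$ has the form given in Theorem \ref{thm1}.
\end{propII}

Theorem \ref{thm1} is the case $R=\Z$ of Proposition II.

To deduce Theorem \ref{thm2}, write $G=\varprojlim G_n$ with $G_n$ finite,
$G_0=1$ and surjective transition maps. Proposition II gives marked orders
\[
\Z=R_0\subseteq R_1\subseteq R_2\subseteq\cdots
\]
for which the projective systems $(\pi_1(R_n))$ and $(G_n)$ are isomorphic. Their
union $R$ is countable, connected, integral and flat over $\Z$. Finite \'etale
algebras over a filtered union of rings, and their morphisms, descend to a finite
level \cite[\S8 and 17.7.8]{EGA}. Hence
\[
\pi_1(R)=\varprojlim\pi_1(R_n)\simeq G.
\]
Conversely, a countable ring has only countably many finite \'etale algebras up
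to isomorphism. Its fundamental group therefore has countably many open normal
subgroups, and is countably based.

Theorem \ref{thm5} is proved in Section 5, Theorem \ref{thm3} in Section 7, and
Theorem \ref{thm4} in Section 8.

\section{Proof of Proposition I}
For a number field $F$ of discriminant $D_F$, put $c_F=\frac12\log|D_F|$. For a
function field $F$ of genus $g$ with constant field $\F_q$, put
$c_F=2g\log q/(\sqrt q-1)$.

\begin{lem}\label{zeta}
Let $M/F$ be a finite unramified extension, with the same constant field as $F$
in the function field case. Then for $1<s\le2$,
\[
\sum_{\mathfrak Q}\frac{\log N\mathfrak Q}{N\mathfrak Q^s-1}
\le\frac1s+\frac1{s-1}+c_F[M:F],
\]
where $\mathfrak Q$ runs over the primes of $M$.
\end{lem}

\begin{proof}
The left side is $-\zeta_M'(s)/\zeta_M(s)$. Let $M$ be a number field of
signature $(r_1,r_2)$. The Hadamard factorization of $\zeta_M$ gives (see
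\cite{Sta})
\begin{align*}
-\frac{\zeta_M'}{\zeta_M}(s)+\sum_z\mathrm{Re}\frac1{s-z}
={}&\frac1s+\frac1{s-1}+\frac12\log|D_M|\\
&+\frac{r_1}2\Bigl(\frac{\Gamma'}{\Gamma}\bigl(\tfrac s2\bigr)-\log\pi\Bigr)
+r_2\Bigl(\frac{\Gamma'}{\Gamma}(s)-\log2\pi\Bigr),
\end{align*}
where $z$ runs over the non-trivial zeros. For $1<s\le2$ the sum over $z$ is
non-negative and the last two brackets are negative. Since
$|D_M|=|D_F|^{[M:F]}$, the inequality follows.

Let $M$ be a function field of genus $g_M$. By Weil's theorem,
\[
-\frac{\zeta_M'}{\zeta_M}(s)=\frac{\log q}{q^s-1}+\frac{\log q}{q^{s-1}-1}
-\sum_{i=1}^{2g_M}\frac{\alpha_i\log q}{q^s-\alpha_i},
\qquad|\alpha_i|=\sqrt q.
\]
It remains to use $\log q/(q^x-1)\le1/x$ for $x>0$, together with
$g_M=[M:F](g-1)+1\le[M:F]g$.
\end{proof}

By the Chebotarev density theorem, $\sum\log N\q/N\q$ diverges when $\q$ runs over
the primes of $F$ which split completely in $L$. In the number field case it
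still diverges over those of degree one. Hence there are a finite set $T_0$ of
such primes and a number $s\in(1,2]$ with
\[
\sum_{\q\in T_0}\frac{\log N\q}{N\q^s-1}\ge c_F+1.
\]
In the function field case we include in $T_0$ a place of degree one, so that
$F^{T_0}$ has constant field $\F_q$.

Let $M/F$ be a finite subextension of $F^{T_0}/F$. Above each $\q\in T_0$ there
are $[M:F]$ primes of norm $N\q$. Lemma \ref{zeta} therefore gives
\[
[M:F]\le\frac1s+\frac1{s-1}.
\]
Thus $F^{T_0}/F$ is a finite Galois extension, and it contains $L$.

For each $\sigma\in\Gal(F^{T_0}/L)$ choose a prime of $F$, of degree one in the
number field case, whose Frobenius class in $\Gal(F^{T_0}/F)$ contains $\sigma$.
Let $T$ consist of $T_0$ and these primes. All of them split completely in $L$,
so $L\subseteq F^T\subseteq F^{T_0}$. Every such $\sigma$ acts trivially on $F^T$,
so $F^T=L$. This proves Proposition I.

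\section{Preliminaries on \'etale coverings of an order}
Consider a finite connected graph. Suppose that each vertex $v$ carries a
profinite group $G_v$, and that each edge $e$, with ends $v$ and $w$, carries a
profinite group $G_e$ with homomorphisms $\iota_{e,v}:G_e\to G_v$ and
$\iota_{e,w}:G_e\to G_w$. We do not require these to be injective. Fix a maximal
subtree. The \emph{fundamental group} of these data is the profinite group
generated by the $G_v$ and elements $t_e$, subject to
\begin{equation}\label{pres}
t_e\,\iota_{e,v}(x)\,t_e^{-1}=\iota_{e,w}(x)\quad(x\in G_e),\qquad
t_e=1\ \text{ for $e$ in the subtree}.
\end{equation}
A finite set with an action of this group amounts to a finite $G_v$-set for each
vertex and a $G_e$-equivariant bijection along each edge. If all the groups are
finite and the maps injective, we obtain the profinite completion of the usual
fundamental group of a graph of groups.

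Now let $A=A_1\times\dots\times A_n$ be a product of connected orders. Let $\cc$
be an ideal of finite index in $A$, and $R$ a subring of $A$ containing $\cc$. We
attach to them the following graph, writing $\kappa(\cdot)$ for residue fields.
\begin{itemize}
\item Each $A_i$ gives a vertex with group $\pi_1(A_i)$.
\item Each maximal ideal $z\supseteq\cc$ of $R$ gives a vertex with group
$\pi_1(\kappa(z))\simeq\widehat\Z$.
\item Each maximal ideal $y\supseteq\cc$ of $A$ gives an edge with group
$\pi_1(\kappa(y))\simeq\widehat\Z$. It joins $y\cap R$ to the factor $A_i$ on
which $y$ lies.
\end{itemize}
The maps $\iota$ are the natural ones, for any choice of paths between base
points. We need the following case of the van Kampen theorem (see
\cite[Exp.~IX]{SGA} and \cite{Sti}).

\begin{thma}
The order $R$ is connected if and only if this graph is connected. In that case
$\pi_1(R)$ is its fundamental group, compatibly with the maps from the
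$\pi_1(A_i)$.
\end{thma}

\begin{proof}
We have $R=A\times_{A/\cc}R/\cc$, and $A\to A/\cc$ is surjective. By Milnor's
patching theorem \cite[\S2]{Mil}, a finitely generated projective $R$-module is
the same as a pair of such modules over $A$ and $R/\cc$ with an isomorphism over
$A/\cc$. This equivalence respects tensor products, so it extends to algebras. It
respects \'etaleness, which can be tested on geometric fibres, because
$\Spec A\to\Spec R$ is surjective.

The rings $R/\cc$ and $A/\cc$ are finite, so their finite \'etale algebras
correspond to those of the products of their residue fields. Hence a finite
\'etale $R$-algebra amounts to a finite $G_v$-set at each vertex with an
equivariant bijection along each edge. Both assertions follow.
\end{proof}

\section{Unramified solutions of embedding problems}
We use a standard consequence of weak approximation and Krasner's lemma. If $k$ is
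a global field, and \'etale $k_v$-algebras of the same dimension are given for
finitely many primes $v$, then some \'etale $k$-algebra has these completions. The
next lemma is a relative form of Fr\"ohlich's theorem \cite{Fro} that every finite
group is the group of an unramified extension of number fields.

\begin{lem}\label{emb}
Let $L/F$ be a finite Galois extension of global fields, $\psi:G'\to\Gal(L/F)$ a
surjection of finite groups, and $P$ a finite set of primes of $F$ which split
completely in $L$. Then there are a finite separable extension $F'/F$, an
unramified Galois extension $L'/F'$ with $L\subseteq L'$, and an isomorphism
$\theta:G'\to\Gal(L'/F')$ such that
\begin{enumerate}
\item[(i)] $\theta(g)|_L=\psi(g)$ for all $g\in G'$;
\item[(ii)] every prime of $P$ splits completely in $L'/F$.
\end{enumerate}
\end{lem}

\begin{proof}
Embed $G'$ in a symmetric group $S_n$ with $n\ge3$. Choose three primes outside
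$P$ which split completely in $L$. Take an \'etale $F$-algebra of dimension $n$
which is split at $P$, and unramified at these three primes with Frobenius an
$n$-cycle, an $(n-1)$-cycle and a transposition, respectively. Let $L_1$ be the
compositum of $L$ and its splitting field.

The subgroup $\Gal(L_1/L)$ of $S_n$ contains elements of these three types, so it
is $S_n$. Therefore $\Gal(L_1/F)=\Gal(L/F)\times S_n$. Embed $G'$ in this product
by $g\mapsto(\psi(g),g)$, and let $F_1$ be its fixed field. Then $L_1/F_1$
satisfies (i) and (ii).

It remains to remove the ramification. Let $S$ be the set of primes of $F_1$
which ramify in $L_1$; none lies above $P$. Choose a prime $v_0$ of $F_1$, not
above $P$, which splits completely in $L_1$. Take an \'etale $F_1$-algebra $F'$ of
dimension $\#G'$ which is split above $P$, is a field at $v_0$, and satisfies
\[
F'\otimes_{F_1}F_{1,v}\simeq L_1\otimes_{F_1}F_{1,v}\qquad(v\in S).
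\]
Since $L_1$ embeds in $F_{1,v_0}$ over $F_1$, both $F'$ and
$L':=L_1\otimes_{F_1}F'$ are fields, and $\Gal(L'/F')=G'$. A completion of $F'$
above $S$ contains $L_1$, so the primes above $S$ split completely in $L'/F'$.
Hence $L'/F'$ is unramified. Finally, $P$ splits completely in both $L_1$ and
$F'$, and so in $L'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm5}]
Apply Lemma \ref{emb} to the trivial extension of a rational function field over
$\F_q$, with $P$ consisting of one place of degree one. We get an unramified
$G$-extension $L/F$, with constant field $\F_q$, in which a place of degree one
splits completely. By Proposition I, $L=F^T$ for a finite non-empty set $T$.

Let $n$ be a large integer prime to $q$. By the Riemann--Roch theorem there is
$t\in F$ with polar divisor $n\sum_{v\in T}v$. Its poles have order prime to the
characteristic, so $F/\F_q(t)$ is separable. This is the required extension.
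\end{proof}

\section{Proof of Proposition II}
Since $R$ is marked, $\pi_1(R)=\Gal(L/F)$ for a finite unramified extension
$L/F$. Let $\Spec\widetilde R$ be the universal covering of $\Spec R$. Then
$\widetilde R$ is a connected reduced order containing $R$, and
\[
\pi_1(\widetilde R)=1,\qquad\widetilde R\otimes_{R,\rho}\O_F\simeq\O_L.
\]
Take $L'/F'$ and $\theta$ from Lemma \ref{emb}. By Proposition I, $L'=F'^{\,T}$
for a finite non-empty set $T$ of degree one primes of $F'$.

Let $\q\in T$. A prime of $L'$ above $\q$ has residue field $\kappa(\q)$, so it
gives a homomorphism
\[
\varphi_\q:\widetilde R\longrightarrow\O_L\subseteq\O_{L'}\longrightarrow\kappa(\q).
\]
It is surjective because $\kappa(\q)$ is a prime field, and
$\varphi_\q(r)=\rho(r)\bmod\q$ for $r\in R$. Put
\[
R'=\Bigl\{(a,(b_\q))\in\O_{F'}\times\prod_{\q\in T}\widetilde R\ \Big|\
a\bmod\q=\varphi_\q(b_\q)\text{ for all }\q\in T\Bigr\}.
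\]
This is a reduced order. Let $\rho'$ be its first projection. The map
$j(r)=(\rho(r),(r)_\q)$ is an injection $R\to R'$ with $\rho'\circ j=\rho$.

We apply Theorem A to
\[
A=\O_{F'}\times\prod_{\q\in T}\widetilde R,\qquad
\cc=\Bigl(\bigcap_{\q\in T}\q\Bigr)\times\prod_{\q\in T}\ker\varphi_\q.
\]
Here $R'/\cc\simeq\prod_\q\kappa(\q)$. The graph is a tree with centre $\O_{F'}$.
For each $\q$ it has one branch of length two, along which the vertex groups are
related by
\[
\pi_1(\O_{F'})\longleftarrow\pi_1(\kappa(\q))\longrightarrow\pi_1(\widetilde R)=1.
\]
So $R'$ is connected. By \eqref{pres}, $\pi_1(R')$ is the quotient of
$\pi_1(\O_{F'})$ by the closed normal subgroup generated by the Frobenius elements
at $T$. That is,
\[
\pi_1(R')=\Gal(F'^{\,T}/F')=\Gal(L'/F'),
\]
and $R'$ is marked by $\rho'$. Since $\rho'\circ j=\rho$, the map
$\pi_1(R')\to\pi_1(R)$ is restriction to $L$. The diagram of Proposition II
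therefore commutes, by Lemma \ref{emb}(i).

If $R=\Z$, then $\widetilde R=\Z$ and $R'$ has the stated form. This proves
Proposition II, and with it Theorems \ref{thm1} and \ref{thm2}.

\section{Orders with infinite fundamental group}
In this section we prove Theorem \ref{thm3}.

We first check the two examples in its statement. In a FAb group the terms of the
derived series are open, so a virtually solvable FAb group is finite. A
non-trivial closed subgroup of a free profinite group has an open subgroup with a
quotient $\Z/p$. That subgroup is projective, so it maps onto $\Z_p$. Hence a
virtually free profinite group has no infinite closed FAb subgroup either.

\medskip\noindent
{\bf Necessity.}
Let $H=\pi_1(R)$. We may assume that $R$ is reduced. Apply Theorem A with
$A=\prod\O_{F_i}$ the normalization of $R$ and $\cc$ the conductor.

By class field theory $\pi_1(\O_{F_i})$ is FAb, so its image in $H$ is finite.
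Each edge group then has finite cyclic image. So has each group
$\pi_1(\kappa(z))$, since it contains an edge group with finite index. Replace
every vertex and edge group by its image. This imposes only relations which
already hold in $H$, so it does not change the group defined by \eqref{pres}. We
obtain a graph of finite groups with injective edge maps and cyclic edge groups,
as required.

\medskip\noindent
{\bf Sufficiency.}
Let a finite connected graph of finite groups $G_v$ be given, with edge groups
$\langle c_e\rangle$. After subdividing edges we may assume that no edge has equal
ends.

Using Lemma \ref{emb} over $\Q$, choose successively unramified $G_v$-extensions
$L_v/F_v$, and let $N_v$ be the Galois closure of $L_v/\Q$. At each step let $N$
be the compositum of the closures already chosen, and let $P$ be a set of primes
unramified in $N$ whose Frobenius classes cover $\Gal(N/\Q)$. Since $P$ splits
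completely in $N_v$, we have $N_v\cap N=\Q$. As in Section 6, attach copies of
$\Z$ to $\O_{F_v}$ to obtain a marked order $R_v\to\O_{F_v}$ with
$\pi_1(R_v)=\Gal(L_v/F_v)=G_v$.

Let $e$ be an edge with ends $v,w$. Lift $\iota_{e,v}(c_e)$ to
$g_v\in\Gal(N_v/F_v)$ and $\iota_{e,w}(c_e)$ to $g_w\in\Gal(N_w/F_w)$. Choose a
rational prime $\ell_e$, unramified in $N_vN_w$, with Frobenius
\[
(g_v,g_w)\in\Gal(N_v/\Q)\times\Gal(N_w/\Q)=\Gal(N_vN_w/\Q).
\]
We take different primes for different edges. Then $F_v$ and $F_w$ have degree
one primes above $\ell_e$ with Frobenius elements $\iota_{e,v}(c_e)$ and
$\iota_{e,w}(c_e)$. These give surjections $\varphi_{e,v}:R_v\to\F_{\ell_e}$ and
$\varphi_{e,w}:R_w\to\F_{\ell_e}$. Put
\[
R=\Bigl\{(r_v)\in\prod_vR_v\ \Big|\ \varphi_{e,v}(r_v)=\varphi_{e,w}(r_w)
\text{ for each edge $e$ with ends }v,w\Bigr\}.
\]

Apply Theorem A with $A=\prod R_v$ and $\cc$ the common kernel of all the
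$\varphi_{e,v}$. We obtain the given graph with each edge $e$ subdivided once.
The new vertex carries $\widehat\Z$, whose Frobenius generator maps to
$\iota_{e,v}(c_e)$ on one side and to $\iota_{e,w}(c_e)$ on the other. The
relations \eqref{pres} are thus those of the given graph of groups. This proves
Theorem \ref{thm3}.

\section{Construction of Dedekind domains}
We now prove Theorem \ref{thm4}. We first realize $G$ and $C$ by a limit of smooth
affine $\Z$-schemes, and then remove all points of codimension at least two. The
following lemma is the reason for working over $\Z$: over a field of
characteristic zero it fails for $\Gm$.

\begin{lem}\label{fib}
Let $X$ be a connected smooth $\Z$-scheme of finite type which maps onto
$\Spec\Z$. Let $U\subseteq X$ be open with complement of codimension at least two,
and let $Y\to U$ be a Zariski locally trivial fibration with fibre $\mathbb A^r$,
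$\mathbb P^1$ or $\Gm$. Then $\pi_1(Y)\to\pi_1(X)$ is an isomorphism.
\end{lem}

\begin{proof}
By purity of the branch locus \cite[Exp.~X, \S3]{SGA} we have
$\pi_1(U)=\pi_1(X)$. Since $U$ also maps onto $\Spec\Z$, we may assume $U=X$. Let
$K$ be the function field of $X$. The generic fibre $Y_K$ is geometrically
integral, so the map is surjective. It remains to show that each connected Galois
\'etale covering $Y'\to Y$ comes from $X$.

We claim that $Y'_{\overline K}\to Y_{\overline K}$ is a trivial covering. For
$\mathbb A^r$ and $\mathbb P^1$ this holds because $K$ has characteristic zero.
For $\Gm$, each component is the Kummer covering of one and the same degree $m$.
Suppose that a prime $p$ divides $m$. Let $V$ be the strict henselization of $X$
at a generic point of $X_{\F_p}$, with fraction field $K_V$. Then
$Y_V=\Spec V[t^{\pm1}]$, and the section $t=1$ lifts to $Y'_V$. Let $W$ be the
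component of $Y'_V$ containing a lift.

The generic fibre of $W$ is connected and has a rational point above $t=1$, so it
is geometrically connected. Pointed connected coverings have no non-trivial
automorphisms, so by Galois descent its function field is $K_V(t^{1/m})$. Since
$W$ is normal, $W=\Spec V[t^{\pm1/m}]$. This is not \'etale over $V[t^{\pm1}]$,
because $m$ is not a unit in $V$. Hence $m=1$, which proves the claim.

Consequently the function field of $Y'$ is the compositum of that of $Y$ with a
finite extension $L/K$. Let $X'$ be the normalization of $X$ in $L$. As $Y\to X$
is smooth, $X'\times_XY$ is normal, and so equals $Y'$. By faithfully flat
descent, $X'\to X$ is \'etale.
\end{proof}

We also use the standard behaviour of the Picard group of a connected regular
scheme. It is unchanged by removing a closed set of codimension at least two, and
by passing to a Zariski locally trivial $\mathbb A^r$-fibration. Taking the
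product with $\mathbb P^1$ adds a summand $\Z$. Passing to the $\Gm$-torsor of a
line bundle divides it by the class of that bundle.

Call a morphism of connected smooth affine $\Z$-schemes \emph{admissible} if it is
smooth, its non-empty fibres are geometrically connected, and its image contains
every point of codimension at most one. Admissible morphisms are stable under
composition and under base change by admissible morphisms. Indeed, smooth maps are
open, so connectedness of the base and of the fibres passes to the total space.
Moreover, a flat map sends a point to one of no larger codimension, and the
generic point of a fibre to a point of the same codimension.

An \emph{admissible system} is a directed projective system of connected smooth
affine $\Z$-schemes $X_\alpha=\Spec A_\alpha$, each mapping onto $\Spec\Z$, with
admissible transition maps. Its \emph{ring} is the normal domain
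$A=\bigcup A_\alpha$. We have
\[
\pi_1(A)=\varprojlim\pi_1(X_\alpha),\qquad\Pic(A)=\varinjlim\Pic(X_\alpha).
\]

\begin{lem}\label{start}
There is an admissible system whose ring $A$ satisfies $\pi_1(A)\simeq G$ and
$\Pic(A)\simeq C$.
\end{lem}

\begin{proof}
Let $I$ be a finite set of continuous representations
$\tau:G\to\GL_{n_\tau}(\Z)$. Put $H_I=\prod_{\tau\in I}\GL_{n_\tau}$, a group
scheme over $\Z$, and let $G_I$ be the finite image of $G$ in $H_I(\Z)$. We use
only those $I$ which contain the regular representation of $G_I$ and all
characters $G_I\to\{\pm1\}$. Adding these does not change $G_I$, so such sets are
cofinal, and $G=\varprojlim G_I$.

The regular representation is faithful modulo every prime, so $G_I$ acts freely
on $H_I$ by translation. Hence $X_I=H_I/G_I$ is smooth and affine over $\Z$, and
$H_I\to X_I$ is an \'etale $G_I$-covering. The open Bruhat cell of $H_I$ is a
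product of copies of $\Gm$ and $\mathbb A^1$. It is simply connected by Lemma
\ref{fib} and $\pi_1(\Z)=1$. Since $H_I$ is normal, $\pi_1(H_I)=1$, and therefore
\[
\pi_1(X_I)=G_I.
\]

As $\Pic(H_I)=0$, we have $\Pic(X_I)=H^1(G_I,\O(H_I)^\times)$. The units of
$\O(H_I)$ are, up to sign, the monomials in the determinants. From
\[
1\longrightarrow\{\pm1\}\longrightarrow\O(H_I)^\times\longrightarrow\Z^I
\longrightarrow0
\]
and $H^1(G_I,\Z^I)=0$, we see that $\Pic(X_I)$ is the cokernel of the map
$\Z^I\to\Hom(G_I,\{\pm1\})$ sending $\tau$ to $\det\circ\,\tau$. By the choice of
$I$, this gives $\Pic(X_I)=0$.

For $I\subseteq I'$, the pull-back of $X_{I'}\to X_I$ to $H_I$ is a product with
fibre $H_{I'\setminus I}/\ker(G_{I'}\to G_I)$. So $X_{I'}\to X_I$ is admissible.

Next let $Q=\Spec\Z[a,b,c]/(a(1-a)-bc)$ be the scheme of idempotent $2\times2$
matrices of rank one. Taking the image of an idempotent makes $Q$ an
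$\mathbb A^1$-fibration over $\mathbb P^1$. Hence, for a finite set $J$,
\[
\pi_1(X_I\times Q^J)=G_I,\qquad\Pic(X_I\times Q^J)=\Z^J.
\]
Write $C=\Z^{(\Lambda)}/B$ with $\Z^{(\Lambda)}$ free abelian on a set $\Lambda$.
Consider the triples $\alpha=(I,J,E)$ with $J\subseteq\Lambda$ and
$E\subseteq B\cap\Z^J$ finite. Let $X_\alpha$ be the fibre product, over
$X_I\times Q^J$, of the $\Gm$-torsors of the line bundles given by $E$. The
projections make these schemes an admissible system. By Lemma \ref{fib} and the
facts recalled after it,
\[
\pi_1(X_\alpha)=G_I,\qquad\Pic(X_\alpha)=\Z^J/\langle E\rangle.
\]
Passing to the limit proves the lemma.
\end{proof}

\begin{lem}\label{thin}
Every admissible system is contained in an admissible system whose ring $R$ has
the same fundamental group and Picard group, and which has the following
property: if $\mathfrak a$ is an ideal of height at least two in one of its
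members $A_\alpha$, then $\mathfrak aR=R$.
\end{lem}

\begin{proof}
Call a tuple $a=(a_1,\dots,a_r)$ in $A_\alpha$ \emph{small} if its zero locus in
$X_\alpha$ has codimension at least two. By flatness it remains small in
$A_\beta$ for $\beta\ge\alpha$. The scheme
\[
Y_{\alpha,a}=\Spec A_\alpha[x_1,\dots,x_r]/(a_1x_1+\dots+a_rx_r-1)
\]
is a Zariski locally trivial $\mathbb A^{r-1}$-fibration over the complement of
that locus.

For a finite set $S$ of small tuples in $A_\alpha$, let $X_{\alpha,S}$ be the
fibre product over $X_\alpha$ of the $Y_{\alpha,a}$ with $a\in S$. These schemes
form an admissible system, which contains the given one as the part with
$S=\emptyset$. Adjoining the tuples one at a time, we see from Lemma \ref{fib}
and the facts after it that $X_{\alpha,S}\to X_\alpha$ induces isomorphisms on
$\pi_1$ and $\Pic$. So the new ring has the same $\pi_1$ and $\Pic$ as the old
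one, and every small tuple of the old system generates the unit ideal in it.

Repeat this operation countably many times, and take the union of the resulting
systems.
\end{proof}

Apply Lemma \ref{thin} to the system of Lemma \ref{start}. We obtain an admissible
system $(A_\alpha)$ whose ring $R$ is a normal domain with $\pi_1(R)\simeq G$ and
$\Pic(R)\simeq C$. It contains $\Z$, and it is not a field because no rational
prime is invertible in it. We show that it is a Dedekind domain.

Let $\p$ be a non-zero prime ideal of $R$, and put $\p_\alpha=\p\cap A_\alpha$. By
Lemma \ref{thin}, each $\p_\alpha$ has height at most one. Fix $\alpha$ with
$\p_\alpha\ne0$, and let $\beta\ge\alpha$. The ring $A_\beta/\p_\alpha A_\beta$ is
flat over the domain $A_\alpha/\p_\alpha$. By admissibility its generic fibre is
non-empty, smooth and connected, hence integral. So $\p_\alpha A_\beta$ is a
non-zero prime ideal contained in $\p_\beta$, and the two must be equal. Therefore
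$\p=\p_\alpha R$ is finitely generated.

A ring whose prime ideals are finitely generated is Noetherian, by Cohen's
theorem. Moreover, if $0\ne\p\subseteq\p'$ are prime ideals of $R$, then
$\p_\beta$ and $\p'_\beta$ both have height one for large $\beta$, so $\p=\p'$.
Thus $R$ is a Noetherian normal domain of dimension one. This completes the proof
of Theorem \ref{thm4}.

\end{document}
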